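\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\bA}{\mathbb A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coef}{coef}

\title{Realizing $F$-pure thresholds of reduced binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

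\begin{document}

\begin{abstract}
This paper concerns the values of the $F$-pure threshold of $d$ distinct lines through the origin in a plane of characteristic $p$.
Hern\'andez, N\'u\~nez-Betancourt, Witt, and Zhang found a list of candidates for these values and asked whether the list is minimal.
The length of the list can grow linearly with $d$, and Smith and Vraciu showed that a candidate can fail to occur.
We prove that the list is asymptotically minimal: for every prime $p>d^2$, all but $O(\sqrt d\,\log^2 d)$ of the candidates occur.
The proof reduces the realization of a candidate to a problem about partitions of $d$, which we solve using continued fractions.
We also determine the exact set of thresholds for a class of pairs $(d,p)$ in which $d$ is unbounded.

keywords: $F$-pure threshold, binary form, Frobenius, local cohomology, Hasse--Witt matrix, continued fraction.

\noindent
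MSC20: primary 13A35, 14B05; secondary 11A55, 14G17
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>2$. For $t\in k-\{0,1\}$, consider the four lines defined by
\[
f_t=xy(x-y)(x-ty).
\]
The $F$-pure threshold of $f_t$ is $1/2$ if the elliptic curve branched over these four points of $\mathbb P^1$ is ordinary, and it is $(p-1)/2p$ if that curve is supersingular.
Curves of both kinds exist for every $p$, so both values occur.

For $d$ lines, the role of $1/2$ is played by the log canonical threshold $2/d$.
When $p\nmid d$, Hern\'andez, N\'u\~nez-Betancourt, Witt, and Zhang \cite{HNWZ} proved that the $F$-pure threshold is either $2/d$ or a truncation of its base $p$ expansion, and they restricted the place of the truncation.
They asked whether every value on the resulting list occurs.
The values for $d=5$ had been described by Hara and Monsky \cite{Hara}.
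Smith and Vraciu \cite{SV} found the threshold of a general form, proved that certain truncations always occur, and checked by computation that the known conditions suffice for $d\le 8$.
They also gave an example in which the conditions do not suffice.
This leaves the problem of deciding how much of the list is realized.

In this paper, we show that for $p>d^2$ the number of missing values is $O(\sqrt d\,\log^2 d)$.
Our first main result, Theorem~\ref{Tcriterion}, realizes a given truncation whenever $d$ has a partition with certain arithmetic properties.
Our second main result, Theorem~\ref{Tsecond}, supplies such a partition under a condition on a continued fraction, which holds with few exceptions.

\subsection{Binary forms and their thresholds}

From now on, $k$ is an algebraically closed field of characteristic $p$, and $d\ge4$ is an integer with $p\nmid d$.
Let $R=k[x,y]$ and $\fm=(x,y)$. For a power $q$ of $p$, let $\fm^{[q]}=(x^q,y^q)$.
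The \emph{$F$-pure threshold} of a non-zero $f\in\fm$, introduced in \cite{TW}, is
\[
\fpt(f)=\inf\{n/p^e \mid f^n\in\fm^{[p^e]}\}.
\]
A form of degree $d$ is \emph{reduced} if it is a product of $d$ pairwise non-proportional linear forms.
We say that a number \emph{occurs} if it is the $F$-pure threshold of a reduced form in $R$ of degree $d$.

\subsection{The list of candidates}

For an integer $n$, let $[n]\in\{1,\dots,d\}$ be its least positive residue modulo $d$. For $i\ge0$, set
\[
r_i=[2p^i],\qquad N_i=\frac{2p^i-r_i}{d},\qquad \lambda_i=\frac{N_i}{p^i}=\frac2d-\frac{r_i}{dp^i}.
\]
Then $r_0=2$, and $\lambda_i$ is the $i$th truncation of the base $p$ expansion of $2/d$.

\begin{definition}
An integer $e\ge1$ is \emph{admissible} if $r_i\ge3$ for $0<i<e$ and $r_e\le d-2$.
\end{definition}

\begin{theorem}[{\cite[Theorem~4.4]{HNWZ}}]\label{THNWZ}
Suppose $p>d$ and $f\in R$ is a reduced form of degree $d$. Then either $\fpt(f)=2/d$, or $\fpt(f)=\lambda_e$ for an admissible $e$.
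\end{theorem}

The forms with $\fpt(f)\le\lambda_e$ are cut out by $r_e-1$ equations.
Their locus contains the corresponding locus for each $0<i<e$, which has codimension at most $r_i-1$.
As soon as some such $r_i$ is smaller than $r_e$, the equations have solutions of excess dimension with the wrong threshold.
The difficulty is to show that they have any other reduced solutions.

\subsection{Main result}

For a rational number $\theta=[a_0;a_1,\dots,a_n]>0$, written as a continued fraction, let $\sigma(\theta)=a_0+\dots+a_n$.
All implied constants in this paper are absolute.

\begin{mtheorem}
There is an absolute constant $C$ with the following property. Let $d\ge4$, let $p>d^2$, and let $e\ge2$ be admissible. If
\begin{equation}\label{Emain}
d-r_e\ \ge\ C\,\sigma(r_{e-1}/d)\,\log^2 d,
\end{equation}
then $\lambda_e$ occurs. Consequently:
\begin{enumerate}
\item $\lambda_e$ occurs for all but $O(\sqrt d\,\log^2 d)$ admissible $e$;
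\item for $0<\epsilon<1$, it occurs for all but $O(\epsilon^{-1}\log^4 d)$ admissible $e$ with $r_e\le(1-\epsilon)d$.
\end{enumerate}
\end{mtheorem}

The average of $\sigma(\rho/d)$ over $0<\rho<d$ is $O(\log^2d)$. So, for a typical value of $r_{e-1}$, condition \eqref{Emain} replaces the necessary inequality $d-r_e\ge2$ by $d-r_e\gg\log^4d$.
The first statement is Theorem~\ref{Tsecond}, and the two consequences are Corollary~\ref{Ccount}.

The forms that we construct have their roots grouped in clusters.
The sizes of the clusters are chosen so that the $r_e-1$ equations can be written as sums of residues, one at each cluster.
When the clusters shrink at suitable rates, the equations decouple, and we solve them on each cluster separately.

We do not obtain a full classification. Condition \eqref{Emain} can hold only when $d$ is large, although Theorem~\ref{Tcriterion} also applies in small degrees.
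We do not decide in general whether the remaining admissible truncations occur, and we do not treat the primes $p\le d^2$.

\subsection{Corollaries}

When $d$ is even, the admissible integers are $1,\dots,o$, where $o$ is the order of $p$ modulo $d/2$. This gives an asymptotic formula for the number of thresholds.

\begin{corollary}[Corollary~\ref{Ceven}]
Suppose $d=2\ell$ for an odd prime $\ell$, and $p>d^2$ is a primitive root modulo $\ell$. Then the reduced forms of degree $d$ have $d/2+O(\sqrt d\,\log^2d)$ distinct $F$-pure thresholds.
\end{corollary}

When the order of $p$ is small, there are often no exceptions at all.

\begin{corollary}[Corollary~\ref{Ccomplete}]
The following holds for all primes $\ell$ outside a set of density zero. Suppose $d=2\ell$, and $p>d^2$ has odd order $o\le\ell^{1/5}$ modulo $\ell$. Then the $F$-pure thresholds of the reduced forms of degree $d$ are exactly $\lambda_1,\dots,\lambda_o$ and $2/d$.
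\end{corollary}

\section{Background}

This section collects what we need about truncations, the Frobenius action on local cohomology, and continued fractions.
We write $R_n$ for the space of forms of degree $n$, and $\coef_n(P)$ for the coefficient in degree $n$ of a polynomial $P$ in one variable.

\subsection{Truncations}

Suppose $p>d$. For $e\ge1$, we have
\begin{equation}\label{Edigit}
N_e=pN_{e-1}+a,\qquad\text{where } a=(pr_{e-1}-r_e)/d \text{ and } 0<a<p.
\end{equation}
In particular, the $\lambda_e$ are strictly increasing.
If $e$ is admissible, then $r_0,\dots,r_{e-1}$ are distinct, because $r_i=r_j$ with $i<j$ implies $r_{j-i}=2$. Similarly, $r_1,\dots,r_e$ are distinct.

\begin{lemma}\label{Ltest}
Suppose $p>d$ and $f$ is a reduced form of degree $d$. If $f^{N_e}\in\fm^{[p^e]}$ and $f^{N_{e-1}}\notin\fm^{[p^{e-1}]}$, then $\fpt(f)=\lambda_e$.
\end{lemma}

\begin{proof}
By \cite[Proposition~1.9]{MTW}, $f^n\in\fm^{[q]}$ if and only if $\fpt(f)\le n/q$. So $\lambda_{e-1}<\fpt(f)\le\lambda_e$, and Theorem~\ref{THNWZ} applies.
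\end{proof}

\begin{lemma}\label{Lfloor}
Suppose $p>d^2$, $1\le m\le d$, and $0\le i<e$. With $a$ as in \eqref{Edigit},
\[
\left\lfloor\frac{mN_e}{p^{e-i}}\right\rfloor=\frac{2mp^i-[r_im]}{d}
\qquad\text{and}\qquad
\left\lfloor\frac{ma}{p}\right\rfloor=\frac{r_{e-1}m-[r_{e-1}m]}{d}.
\]
\end{lemma}

\begin{proof}
We have $mN_e/p^{e-i}=(2mp^i-\eta)/d$, where $\eta=mr_e/p^{e-i}$ lies strictly between $0$ and $1$. The first formula follows because $2mp^i\equiv r_im\bmod d$. For the second, take $i=e-1$ and subtract $mN_{e-1}$.
\end{proof}

\subsection{Frobenius on local cohomology}

Let $E=H^2_\fm(R)=R_{xy}/(R_x+R_y)$. Its piece $E_n$ of degree $-n$ has basis $x^{-u}y^{u-n}$ for $0<u<n$.
Multiplication $R_{n-2}\times E_n\to E_2\simeq k$ is a perfect pairing.
The Frobenius map $w\mapsto w^p$ is injective on $E$. The derivations $\partial_x$ and $\partial_y$ act on $E$ and kill its image.
A form $F$ lies in $\fm^{[q]}$ if and only if $F\cdot(xy)^{-q}=0$ in $E$.

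If $\xi\in E_n$ is non-zero, then $R/\Ann(\xi)\simeq R\xi$ is Artinian and Gorenstein, with socle in degree $n-2$.
By Serre's theorem \cite[Corollary~21.20]{Eisenbud}, $\Ann(\xi)$ is generated by two coprime forms, and their degrees add up to $n$.

The next lemma is in the tradition of Igusa's proof that the Hasse polynomial has simple roots \cite{Igusa}. The idea of differentiating a relation whose generators are $p$th powers also underlies the bounds for syzygy gaps of Monsky \cite{Monsky} and Teixeira \cite{Teixeira}.

\begin{lemma}\label{Ltransverse}
Let $w\in E$ be homogeneous, let $n_1,\dots,n_\nu\ge0$, and let $0\le n_0<p$. For $t\in\bA^\nu$, set $\ell_j=x-t_jy$ and $F_t=y^{n_0}\prod_{j=1}^\nu\ell_j^{n_j}$. Suppose $\deg F_t+p\deg w=-r$ with $r\ge2$.
Consider a point $t$ with distinct coordinates such that
\[
F_tw^p=0\qquad\text{and}\qquad \Big(\prod_{j=1}^\nu\ell_j^{\lfloor n_j/p\rfloor}\Big)w\ne0.
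\]
Then the morphism $\bA^\nu\to E_r$ given by $t\mapsto F_tw^p$ has surjective differential at this point.
\end{lemma}

\begin{proof}
The derivatives of a $p$th power vanish. So we can absorb $\prod\ell_j^{\lfloor n_j/p\rfloor}$ into $w$ and discard the factors with exponent zero. Thus we assume that $w\ne0$ and $0<n_j<p$ for $j\ge1$. Write $F=F_t$. It is not constant, since $w^p\neq0$.

Let $G$ be a divisor of $F$ with $Gw^p=0$. Write $\deg G+p\deg w=-s$. Let $D$ be the product of the distinct linear factors of $G$, and suppose that $\xi=(G/D)w^p$ is non-zero.
Differentiating $Gw^p=0$ shows that $\Ann(\xi)$ contains the polynomials
\[
D,\qquad D\,\partial_xG/G,\qquad D\,\partial_yG/G.
\]
They have no common factor, because the multiplicities of the factors of $G$ are prime to $p$.
Hence both generators of $\Ann(\xi)$ have degree at most $\deg D$. Their degrees add up to $s+\deg D$. Therefore
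\begin{equation}\label{Eann}
s\le\deg D,\quad\text{and $\Ann(\xi)$ contains no non-zero form of degree less than $s$.}
\end{equation}

Now let $D$ be the product of the distinct linear factors of $F$. We claim that $\xi=(F/D)w^p$ is non-zero.
If not, let $G$ be a divisor of $F/D$ of minimal degree with $Gw^p=0$. Then \eqref{Eann} applies to $G$ and gives $s\le\deg D$, while $s\ge r+\deg D$. This proves the claim, so \eqref{Eann} applies to $F$, with $s=r$.

Let $D'=\ell_1\cdots\ell_\nu$, so that $D/D'$ is $1$ or $y$. The image of the differential is spanned by the elements $y(F/\ell_j)w^p$.
The forms $yD'/\ell_j$, together with $D'$, span $R_\nu$, and $Fw^p=0$. So the image is $R_\nu\cdot(F/D')w^p$.
If $P\in R_{r-2}$ is orthogonal to the image, then $P(F/D')w^p=0$ by duality. Thus $P\cdot D/D'$ is a form of degree less than $r$ in $\Ann(\xi)$, and $P=0$.
\end{proof}

\begin{lemma}\label{Lgeneral}
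Let $j\ge0$ and $n_1,\dots,n_K\ge0$. Suppose that $\sum_l\lfloor n_l/p^i\rfloor\le2p^{j-i}-2$ for $0\le i\le j$. Then $\prod_l(x-z_ly)^{n_l}\notin\fm^{[p^j]}$ for all $z$ in a dense open subset of $\bA^K$.
\end{lemma}

\begin{proof}
If $j=0$, every $n_l$ is zero. Let $j>0$ and $w=(xy)^{-p^{j-1}}$. By induction, $\prod(x-z_ly)^{\lfloor n_l/p\rfloor}w\ne0$ for general $z$.
If the morphism $z\mapsto\prod(x-z_ly)^{n_l}w^p$ were identically zero, then its differential would vanish. This contradicts Lemma~\ref{Ltransverse}, since the target is $E_r\neq0$ with $r=2p^j-\sum n_l\ge2$.
\end{proof}

In particular, if $r_0,\dots,r_j\ge2$, then $f^{N_j}\notin\fm^{[p^j]}$ for a general form $f$ of degree $d$; compare \cite{SV}.

\subsection{Lattices and continued fractions}\label{Slattice}

Fix $0<\rho<d$ with $\gcd(\rho,d)\le2$, and write $\sigma=\sigma(\rho/d)$. Consider the lattice of covolume $d$ given by
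\[
\Lambda=\{(m,b)\in\ZZ^2\mid b\equiv\rho m\bmod d\}.
\]
A vector of $\Lambda$ is \emph{positive} if both of its coordinates are positive. A positive vector is \emph{indecomposable} if it is not a sum of two positive vectors of $\Lambda$.

\begin{lemma}\label{Lshort}
Every non-zero $v\in\Lambda$ satisfies $|v|^2\ge d/(\sigma+2)$.
\end{lemma}

\begin{proof}
Write $v=(m,b)$. We can assume that $|v|^2<d/2$, which forces $mb\ne0$. For some integer $n$, we have $0<|\rho/d-n/m|=|mb|/(dm^2)<1/(2m^2)$.
By Legendre's criterion, $n/m$ is a convergent of $\rho/d$, so $|\rho/d-n/m|\ge1/((\sigma+2)m^2)$; see \cite{Khinchin}. Thus $|v|^2\ge|mb|\ge d/(\sigma+2)$.
\end{proof}

\begin{lemma}\label{Lrefine}
A positive vector of $\Lambda$ with both coordinates less than $d/2$ is a sum of fewer than $\sigma$ indecomposable vectors.
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_t\ge2$ be the entries of the Hirzebruch--Jung continued fraction of $d/\rho$.
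The monoid $\Lambda\cap\RR_{\ge0}^2$ is minimally generated by vectors $v_0=(0,d)$, $v_1=(1,\rho)$, \dots, $v_{t+1}=(d/\gcd(\rho,d),0)$, which satisfy $v_{i-1}+v_{i+1}=c_iv_i$; see \cite[Section~10.2]{CLS}. In particular, $v_1,\dots,v_t$ are indecomposable.

Write the given vector as $\sum n_iv_i$ with $n_i\ge0$. Choose the expression so that $\sum n_i$ is minimal and, subject to this, $\sum i^2n_i$ is maximal. The bound on the coordinates gives $n_0=n_{t+1}=0$. The relations give $n_i\le c_i-1$ for $1\le i\le t$.

Finally, $\sum(c_i-1)=\sigma(\theta)-1$ for $\theta=d/\rho$, and $\sigma(\theta)=\sigma$. Indeed, the identity holds for $\theta=2$. Every rational number greater than $1$ is obtained from $2$ by the operations $\theta\mapsto\theta+1$ and $\theta\mapsto2-1/\theta$, and each operation increases both sides by one.
\end{proof}

We also use the following consequence of the asymptotic formula of Yao and Knuth \cite{YK}:
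\begin{equation}\label{EYK}
\sum_{0<\rho<d}\sigma(\rho/d)=O(d\log^2d).
\end{equation}

\section{Main Theorems}

We first describe the partitions that enter the construction.

\begin{definition}
For a partition $\pi=(m_1,\dots,m_K)$ of $d$ and an integer $\rho$, define the positive integer
\[
h_\pi(\rho)=\frac1d\sum_{l=1}^K[\rho m_l].
\]
A positive integer $m$ is \emph{$\rho$-indecomposable} if $\sum_j[\rho k_j]>[\rho m]$ for every partition $m=\sum_jk_j$ with at least two parts.
\end{definition}

The weak inequality $\sum_j[\rho k_j]\ge[\rho m]$ always holds. So refining $\pi$ does not decrease $h_\pi(\rho)$.

\subsection{First main result}

\begin{theorem}\label{Tcriterion}
Let $p>d^2$ and let $e\ge2$ be admissible. Suppose $d$ has a partition $\pi=(m_1,\dots,m_K)$ such that:
\begin{enumerate}
\item[(a)] $h_\pi(r_{e-1})=1$, and $h_\pi(r_i)\ge2$ for $0\le i\le e-2$;
\item[(b)] each $m_l$ is $r_{e-1}$-indecomposable;
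\item[(c)] $r_e-1\le\sum_l\max(m_l-2,0)$.
\end{enumerate}
Then $\lambda_e$ occurs.
\end{theorem}

We begin by solving the equations for a single cluster.

\begin{lemma}\label{Lcluster}
Let $0<a<p$ and $m\ge3$, and set $u=\lfloor ma/p\rfloor$. Suppose $\sum_j\lfloor k_ja/p\rfloor<u$ for every partition $m=\sum_jk_j$ with at least two parts. Let $1\le s\le m-2$.
Then the $s$ functions
\[
G\mapsto\coef_{pu-1-v}(G^a),\qquad 0\le v<s,
\]
on the space of monic polynomials $G$ of degree $m$ have a separable common zero at which their differentials are independent.
\end{lemma}

\begin{proof}
Write $G=\prod_{j=1}^m(X-t_j)$, and let $Z\subset\bA^m$ be the common zero locus in the coordinates $t_j$. It contains the origin because $ma\ge pu$. Each component of $Z$ has dimension at least $m-s\ge2$.

The hypothesis implies that $u\ge1$. Choose $c\ge1$ and $0\le n_0<p$ with $ma+n_0+s+1=p(u+c)$, and let $w=x^{-u}y^{-c}$.
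The $s$ functions are the coordinates of $y^{n_0}\prod_j(x-t_jy)^a\,w^p\in E_{s+1}$.

Consider the stratum of $\bA^m$ on which $G$ has $\nu$ distinct roots, with prescribed multiplicities $k_1,\dots,k_\nu$. Let $\ell_1,\dots,\ell_\nu$ be the corresponding linear forms.
If $\nu\ge2$, then $n=\sum\lfloor k_ja/p\rfloor$ is less than $u$. The class $\prod\ell_j^{\lfloor k_ja/p\rfloor}w$ is then non-zero, since it contains $x^{n-u}y^{-c}$ with coefficient $1$.
By Lemma~\ref{Ltransverse}, the $s$ functions have independent differentials along the stratum at each of its points in $Z$. So $Z$ meets the stratum in dimension at most $\nu-s$.
The stratum with $\nu=1$ has dimension one. It follows that $Z$ meets the stratum with $\nu=m$, and any point of this intersection has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcriterion}]
Write $r=r_e$, $\rho=r_{e-1}$, $N=N_e$, $N'=N_{e-1}$, $q=p^e$, and $q'=p^{e-1}$. As in \eqref{Edigit}, $N=pN'+a$ and $da=p\rho-r$.
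If $r=1$, then $f^N\in\fm^{[q]}$ for every $f$ of degree $d$, and a general form has threshold $\lambda_e$ by Lemmas~\ref{Lgeneral} and \ref{Ltest}. So suppose $r\ge2$.

We set $y=1$ and work with monic polynomials $f\in k[x]$ of degree $d$. The condition $f^N\in\fm^{[q]}$ says that
\[
\langle P\rangle:=\coef_{q-1}(Pf^N)=0\qquad\text{for all $P\in k[x]$ with $\deg P\le r-2$.}
\]

\smallskip
\noindent\textbf{Step 1: the centers of the clusters.}
Set $u_l=\lfloor m_la/p\rfloor$ and $\mu_l=m_la-pu_l$. Let $n_l=m_lN'+u_l=\lfloor m_lN/p\rfloor$.
By Lemma~\ref{Lfloor} and (a),
\[
\sum_lu_l=\rho-1,\qquad\sum_ln_l=2q'-1,\qquad
\sum_l\lfloor n_l/p^i\rfloor\le2p^{e-1-i}-2\quad\text{for }1\le i\le e-1.
\]
Lowering one of the positive $n_l$ by one gives exponents that satisfy the hypothesis of Lemma~\ref{Lgeneral}, with $j=e-1$. So we can fix distinct $z_1,\dots,z_K\in k$ such that, for
\[
f_0=\prod_l(x-z_l)^{m_l}\qquad\text{and}\qquad U=\prod_l(x-z_l)^{u_l},
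\]
we have
\begin{equation}\label{Enonzero}
\coef_{q'-1}\Big(\frac{Uf_0^{N'}}{x-z_l}\Big)\ne0\qquad\text{whenever }u_l\ge1.
\end{equation}
Here we used that a form of degree $2q'-2$ lies outside $\fm^{[q']}$ exactly when its middle coefficient is non-zero.

\smallskip
\noindent\textbf{Step 2: a residue formula.}
Let $f$ be monic of degree $d$, and set $w_u=\coef_{q'-u}(f^{N'})$. For $\deg P\le r-2$, we have $\deg(Pf^a)\le p\rho-2$. Thus
\[
\langle P\rangle=\sum_{u=1}^{\rho-1}w_u^p\,\coef_{pu-1}(Pf^a).
\]
Let $B$ be the polynomial part of $U\sum_{u=1}^{\rho-1}w_ux^{-u}$. Its coefficients are polynomials in those of $f$. Since $\deg U=\rho-1$, the expansion of $B/U$ at infinity is
\begin{equation}\label{Eexpansion}
B/U=\sum_{u=1}^{\rho-1}w_ux^{-u}+O(x^{-\rho}).
\end{equation}
So $\langle P\rangle$ is the coefficient of $x^{-1}$ in the expansion of $Pf^a(B/U)^p$ at infinity. By the residue theorem,
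\begin{equation}\label{Eresidue}
\langle P\rangle=\sum_{l=1}^K\Res_{x=z_l}\frac{Pf^aB^p}{U^p}\,dx.
\end{equation}

If $u_l\ge1$, multiply \eqref{Eexpansion} by $U/(x-z_l)$ and compare the coefficients of $x^{-1}$. This gives $B(z_l)=\coef_{q'-1}(Uf^{N'}/(x-z_l))$. By \eqref{Enonzero}, $B(z_l)\ne0$ when $f=f_0$.

\smallskip
\noindent\textbf{Step 3: opening the clusters.}
By (c), there are integers $0\le s_l\le\max(m_l-2,0)$ with $\sum s_l=r-1$. Let $T>0$ be a common multiple of the numbers $\mu_l+1+s_l$. For a variable $\tau$, define $\varepsilon_l=\tau^{T/(\mu_l+1+s_l)}$, so that
\begin{equation}\label{Erates}
\varepsilon_l^{\,\mu_l+1+s_l}=\tau^T\qquad\text{for every }l.
\end{equation}
Let $G_l$ be the monic polynomial of degree $m_l$ with indeterminate coefficients. Let $A$ be the polynomial ring over $k$ in $\tau$ and all of these coefficients. Consider
\[
g_l=\varepsilon_l^{m_l}\,G_l\Big(\frac{x-z_l}{\varepsilon_l}\Big)\in A[x],\qquad f=\prod_lg_l.
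\]
At $\tau=0$, we have $g_l=(x-z_l)^{m_l}$ and $f=f_0$.

The function
\[
\Psi_l=B^p\prod_{j\ne l}g_j^a\,(x-z_j)^{-pu_j}
\]
has an expansion in $A[[x-z_l]]$. If $u_l\ge1$, then its constant term reduces modulo $\tau$ to an element of $k^*$, by Step 2.
Write $P\Psi_l=\sum_{i\ge0}\gamma_i(x-z_l)^i$ with $\gamma_i\in A$. The substitution $x=z_l+\varepsilon_lX$ shows that the $l$th term of \eqref{Eresidue} equals
\begin{equation}\label{Elocal}
\sum_{i\ge0}\gamma_i\,\varepsilon_l^{\,\mu_l+1+i}\,\coef_{pu_l-1-i}(G_l^a).
\end{equation}

\smallskip
\noindent\textbf{Step 4: decoupling the equations.}
By partial fractions, the polynomials
\[
P_{l,v}=(x-z_l)^v\prod_{j\ne l}(x-z_j)^{s_j},\qquad 1\le l\le K,\quad 0\le v<s_l,
\]
form a basis for the polynomials of degree at most $r-2$. Fix such a pair $(l,v)$. Then $m_l\ge3$. By (b) and Lemma~\ref{Lfloor}, $m_l$ satisfies the hypothesis of Lemma~\ref{Lcluster}; in particular, $u_l\ge1$.

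Take $P=P_{l,v}$ in \eqref{Eresidue}. For $j\ne l$, it vanishes to order $s_j$ at $z_j$. By \eqref{Erates} and \eqref{Elocal}, the $j$th term is divisible by $\tau^T$, and hence by $\tau\varepsilon_l^{\,\mu_l+1+v}$. In the $l$th term, the sum \eqref{Elocal} starts at $i=v$. Therefore
\[
\Phi_{l,v}:=\varepsilon_l^{-(\mu_l+1+v)}\langle P_{l,v}\rangle
\]
lies in $A$, and
\[
\Phi_{l,v}\equiv\kappa_l\,\coef_{pu_l-1-v}(G_l^a)\bmod\tau\qquad\text{for some }\kappa_l\in k^*.
\]

For each $l$ with $s_l>0$, choose $G_l$ by Lemma~\ref{Lcluster}. For the other $l$, choose any separable $G_l$. Together with $\tau=0$, this gives a common zero of the $\Phi_{l,v}$ at which their Jacobian matrix, with respect to the coefficients of the $G_l$, has rank $r-1$.
So the zero scheme of the $\Phi_{l,v}$ is smooth over the $\tau$-line at this point, and every neighborhood of the point contains a common zero with $\tau\ne0$.
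We choose one at which the $G_l$ are separable, the $g_l$ are pairwise coprime, and the Jacobian matrix still has rank $r-1$. These conditions are open, and they hold at the initial point.

The resulting $f$ is reduced, and $f^N\in\fm^{[q]}$. The derivatives of $f^N$ are multiples of $f^{N-1}$, and the Jacobian matrix is non-zero, so $f^{N-1}\notin\fm^{[q]}$.
Since $pN'\le N-1$, it follows that $f^{N'}\notin\fm^{[q']}$. By Lemma~\ref{Ltest}, $\fpt(f)=\lambda_e$.
\end{proof}

\subsection{Partitions that isolate one residue}

Every partition satisfies $h_\pi(1)=1$. We now construct a short partition for which $h_\pi$ equals $1$ at only one other residue. We use the notation of Section~\ref{Slattice}.

\begin{proposition}\label{Ppartition}
There is an absolute constant $C_1$ with the following property. Suppose every non-zero vector of $\Lambda$ has length at least $C_1\log d$.
Then $d$ has a partition $\pi$ into $O(\sigma\log d)$ parts, all $\rho$-indecomposable, such that $h_\pi(\rho)=1$ and $h_\pi(\rho')\ge2$ for all $\rho'\not\equiv1,\rho\bmod d$.
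\end{proposition}

\begin{proof}
We write $(d,d)$ as a sum of positive vectors that satisfy many additive relations.

Let $w_1,w_2$ be a reduced basis of $\Lambda$, so that the angle between them is between $60$ and $120$ degrees. Then $|w_1||w_2|\le2d$. Hence both have length at most
\[
L:=\frac{2d}{C_1\log d},
\]
and every point of $\RR^2$ is within distance $L$ of $\Lambda$. Also, if $v=\alpha_1w_1+\alpha_2w_2$, then $|\alpha_iw_i|\le2|v|$.
Let $\cW$ be the set of vectors $\pm2^jw_i$, with $j\ge0$, of length at most $L$. It has $O(\log d)$ elements. For each $i$, the longest of these vectors has length greater than $L/2$. Binary expansion thus gives:
\begin{equation}\label{Ebinary}
\text{each $v\in\Lambda$ with $|v|\le20L$ is a sum of elements of $\cW$, each used at most $80$ times.}
\end{equation}

Choose $u,v^+,v^-\in\Lambda$ within distance $L$ of $(3L,3L)$, $(8L,2L)$, and $(2L,8L)$, respectively. The vectors $u$, $v^\pm$, and $u+w$ for $w\in\cW$ have both coordinates between $L$ and $9L$. The slope of $v^+$ is less than $1/2$, and the slope of $v^-$ is greater than $2$.

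Take $80\,\#\cW+1$ copies of $u$, then $80$ copies of $u+w$ for each $w\in\cW$, and one copy of each of $v^+$ and $v^-$. The coordinates of their sum are $O(L\log d)$, so they are at most $d/2$ if $C_1$ is large enough.
The difference between $(d,d)\in\Lambda$ and this sum then lies in the cone spanned by $v^+$ and $v^-$. Write it as $n_+v^++n_-v^-+v^0$, where $n_\pm\ge0$ are integers and $v^0\in\Lambda$ lies in the parallelogram spanned by $v^+$ and $v^-$.
Add $n_\pm$ further copies of $v^\pm$, and add $v^0$ if it is non-zero.
This produces a multiset $\cP$ of positive vectors of length at most $20L$, with sum $(d,d)$. It has at most $1+d/L=O(\log d)$ elements.

\smallskip
\noindent\textbf{Claim:} if $\sum_{(m,b)\in\cP}[\rho'm]=d$, then $\rho'\equiv1$ or $\rho'\equiv\rho\bmod d$.

\smallskip
\noindent\textbf{Proof of claim:} For $v=(m,b)\in\cP$, let $\varphi(v)=[\rho'm]$.
If two non-empty sub-multisets of $\cP$ have the same sum in $\Lambda$, then the sums of $\varphi$ over them are equal, since both lie in $\{1,\dots,d\}$ and they are congruent modulo $d$.

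Apply this to the relations $(u+w)+(u-w)=2u$ for $w\in\cW$, and $(u+2w)+u=2(u+w)$ for $w,2w\in\cW$.
They show that $w\mapsto\varphi(u+w)-\varphi(u)$ is the restriction to $\cW$ of a homomorphism $\psi:\Lambda\to\ZZ$. It satisfies $\psi(m,b)\equiv\rho'm\bmod d$.
Given $v\in\cP$, use \eqref{Ebinary} to write $v=w^{(1)}+\dots+w^{(n)}$ with $w^{(j)}\in\cW$. The relation $v+nu=\sum_j(u+w^{(j)})$ is between two sub-multisets of $\cP$, and it gives $\varphi(v)=\psi(v)$.

Both $\psi(d,0)$ and $\psi(0,d)$ are divisible by $d$, so $\psi(m,b)=\alpha m+\beta b$ for some integers $\alpha$ and $\beta$. Summing over $\cP$ gives $\alpha+\beta=1$.
If $\alpha<0$, then $v^+=(m,b)$ satisfies $\psi(v^+)\le2b-m<0$, although $\varphi(v^+)>0$. So $\alpha\ge0$, and the same argument with $v^-$ gives $\beta\ge0$.
Thus $\rho'\equiv\psi(1,\rho)\in\{1,\rho\}$. This proves the claim.

\smallskip
We can assume that $20L<d/2$. By Lemma~\ref{Lrefine}, each element of $\cP$ is a sum of fewer than $\sigma$ indecomposable vectors. Let $(m_l,b_l)$ be all the vectors obtained in this way, and let $\pi=(m_l)$.
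Since $\sum b_l=d$, we have $b_l=[\rho m_l]$. Hence $h_\pi(\rho)=1$, and each $m_l$ is $\rho$-indecomposable.
For $\rho'\not\equiv1,\rho$, the inequality $h_\pi(\rho')\ge2$ follows from the claim, because $\pi$ refines the partition given by the first coordinates of $\cP$.
\end{proof}

\subsection{Second main result}

\begin{theorem}\label{Tsecond}
There is an absolute constant $C$ such that, if $p>d^2$ and $e\ge2$ is admissible and satisfies \eqref{Emain}, then $\lambda_e$ occurs.
\end{theorem}

\begin{proof}
Let $\rho=r_{e-1}$ and $\sigma=\sigma(\rho/d)$. Note that $\gcd(\rho,d)\le2$.
By \eqref{Emain}, $\sigma\le d/(C\log^2d)$. By Lemma~\ref{Lshort}, every non-zero $v\in\Lambda$ has $|v|^2\ge(C/3)\log^2d$. So Proposition~\ref{Ppartition} applies if $C\ge3C_1^2$.

The resulting partition satisfies condition (b) of Theorem~\ref{Tcriterion}. It satisfies (a) because none of $r_0,\dots,r_{e-2}$ equals $1$ or $\rho$.
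It has $K=O(\sigma\log d)$ parts. If $C$ is large enough, then \eqref{Emain} gives $r_e\le d-2K$, which implies (c).
\end{proof}

\section{The set of thresholds}

\subsection{The number of exceptions}

\begin{corollary}\label{Ccount}
Suppose $p>d^2$. The number of admissible $e$ for which $\lambda_e$ does not occur is $O(\sqrt d\,\log^2d)$. For $0<\epsilon<1$, the number of these with $r_e\le(1-\epsilon)d$ is $O(\epsilon^{-1}\log^4d)$.
\end{corollary}

\begin{proof}
The maps $e\mapsto r_e$ and $e\mapsto r_{e-1}$ are injective on the set of admissible integers.
Let $X>0$. Suppose $e\ge2$ is admissible, $d-r_e\ge X$, and $\lambda_e$ does not occur. By Theorem~\ref{Tsecond}, $\sigma(r_{e-1}/d)>X/(C\log^2d)$. By \eqref{EYK}, there are $O(X^{-1}d\log^4d)$ such $e$.
Taking $X=\epsilon d$ gives the second statement. At most $X$ admissible integers satisfy $d-r_e<X$, so taking $X=\sqrt d\,\log^2d$ gives the first.
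\end{proof}

\subsection{Forms of even degree}

Suppose $d$ is even, and let $o$ be the order of $p$ modulo $d/2$. Each $r_i$ is even and lies between $2$ and $d-2$. Also $r_i=2$ exactly when $o$ divides $i$. So the admissible integers are $1,\dots,o$.
We include a proof that the smallest and largest candidates occur; compare \cite{SV}.

\begin{lemma}\label{Lends}
If $d$ is even and $p>d$, then $\lambda_1$ and $2/d$ occur.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lgeneral}, a general form $f$ has $f^{N_o}\notin\fm^{[p^o]}$. Thus $\fpt(f)>\lambda_o$, and $\fpt(f)=2/d$ by Theorem~\ref{THNWZ}.

Write $d=2n$ and $N=N_1$, and let $f=x^{2n}+tx^ny^n+y^{2n}$. Since $n(N+1)=p-r_1/2+n>p$, every monomial of $f^N$ other than $(xy)^{nN}$ lies in $\fm^{[p]}$.
The coefficient of $(xy)^{nN}$ is a monic polynomial in $t$ of degree $N\ge1$. Its values at $t=\pm2$ are $(\pm1)^N\binom{2N}{N}$, which are non-zero because $2N<p$.
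So any root gives a reduced form with $f^N\in\fm^{[p]}$, and Lemma~\ref{Ltest} applies.
\end{proof}

\begin{corollary}\label{Ceven}
If $d$ is even and $p>d^2$, then the reduced forms of degree $d$ have $o+O(\sqrt d\,\log^2d)$ distinct $F$-pure thresholds. If $d=2\ell$ for an odd prime $\ell$ and $p$ is a primitive root modulo $\ell$, this number is $d/2+O(\sqrt d\,\log^2d)$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{THNWZ} with Corollary~\ref{Ccount}.
\end{proof}

\begin{corollary}\label{Ccomplete}
The following holds for all primes $\ell$ outside a set of density zero. Suppose $d=2\ell$, and $p>d^2$ has odd order $o\le\ell^{1/5}$ modulo $\ell$. Then the $F$-pure thresholds of the reduced forms of degree $d$ are exactly $\lambda_1,\dots,\lambda_o$ and $2/d$.
\end{corollary}

\begin{proof}
Call $\ell$ \emph{bad} if there is an integer $1<\zeta<\ell-1$, of order at most $\ell^{1/5}$ modulo $\ell$, such that $\sigma(\zeta/\ell)>\sqrt\ell/\log^2\ell$.
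We count the bad primes in $(X/2,X]$.
The continued fraction of $\zeta/\ell$ has $O(\log\ell)$ terms, so one partial quotient is $\gg\sqrt\ell/\log^3\ell$.
The preceding convergent gives integers $0<m,b<\ell$ with
\[
m\zeta\equiv\pm b\bmod\ell\qquad\text{and}\qquad mb=O(\sqrt X\log^3X).
\]
Here $m\ne b$, since $\zeta\not\equiv\pm1$. If $\zeta$ has order $n$, then $\ell$ divides the non-zero integer $m^{2n}-b^{2n}$, which has $O(n)$ prime factors in $(X/2,X]$.
There are $O(\sqrt X\log^4X)$ pairs $(m,b)$, and $n\le X^{1/5}$. So there are $O(X^{9/10}\log^4X)$ bad primes in $(X/2,X]$, and the bad primes have density zero among all primes.

Suppose $\ell$ is large and not bad. By Theorem~\ref{THNWZ} and Lemma~\ref{Lends}, it suffices to verify \eqref{Emain} for $2\le e\le o$.
The number $r_i/d$ is the fractional part of $p^i/\ell$. Since $o$ is odd, $p^i\not\equiv\pm1\bmod\ell$ for $0<i<o$. Hence $\sigma(r_i/d)\le\sqrt\ell/\log^2\ell$ for these $i$, and the right hand side of \eqref{Emain} is $O(\sqrt\ell)$.
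If $r_e\le\ell$, then $d-r_e\ge\ell$. Otherwise $e<o$, and the first two non-zero partial quotients of $r_e/d$ are $1$ and $\lfloor r_e/(d-r_e)\rfloor$.
So $\sigma(r_e/d)>\ell/(d-r_e)$, which gives $d-r_e>\sqrt\ell\,\log^2\ell$. In both cases, \eqref{Emain} holds.
\end{proof}

\subsection{Two examples}

Theorem~\ref{Tcriterion} can be applied directly when $d$ is small.

\begin{example}
Let $d=13$ and $p\equiv2\bmod13$, with $p>169$. Then $(r_0,\dots,r_4)=(2,4,8,3,6)$.
The partition $\pi=(5,5,1,1,1)$ has $h_\pi(3)=1$ and $h_\pi(2)=h_\pi(4)=h_\pi(8)=2$. Its parts are $3$-indecomposable, and $r_4-1\le3+3$.
So $(2p^4-6)/(13p^4)$ is the $F$-pure threshold of $13$ distinct lines through the origin.
\end{example}

As Smith and Vraciu found \cite{SV}, the necessary conditions are not always sufficient. We include an instance for illustration, with no claim of novelty.

\begin{example}
Let $p\ge11$ and $d=2p-3$. Then $(r_1,r_2)=(3,p+3)$ and $(N_1,N_2)=(1,p+1)$, so $e=2$ is admissible.
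Suppose $\fpt(f)=\lambda_2$. Then $w=f\cdot(xy)^{-p}\in E_3$ is non-zero and $fw^p=0$.
The ideal $\Ann(w)$ is generated by a linear form $V_1$ and a quadratic form $V_2$, and $\Ann(w^p)=(V_1^p,V_2^p)$ by the flatness of Frobenius.
Since $\deg f<2p$, the form $f$ is divisible by $V_1^p$. So $\lambda_2$ does not occur.
\end{example}

\section{Other work}

Bhatt and Singh \cite{BS} relate the $F$-pure threshold of a Calabi--Yau hypersurface to the order of vanishing of the Hasse invariant.
Binary forms admit a related interpretation. The space $E_{r_i}$ is an eigenspace of $H^1(X,\mathcal O_X)$ for the cyclic cover $X:z^d=f(x,y)$ of $\mathbb P^1$, and $\fpt(f)=\lambda_e$ exactly when the line $E_2$ is killed by the $e$th iterate of Frobenius and by no earlier iterate.
For generic branch points, the action of Frobenius on such eigenspaces was studied by Bouw \cite{Bouw}. The forms constructed here lie in strata of codimension $r_e-1$ in the $(d-3)$-dimensional moduli space of branch points.

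Hern\'andez and Teixeira \cite{HT} describe the thresholds of all products of powers of a fixed set of linear forms, using the syzygy gap fractals of \cite{Teixeira}. Their work gives an algorithm for the threshold of a given form, whereas we vary the form to reach a given threshold.
For reduced forms in any number of variables, \cite{KKPSSVW} proves the lower bound $\fpt(f)\ge1/(d-1)$ and classifies the forms that attain it.

Our method of inserting local solutions at the multiple points of a degenerate polynomial is in the spirit of Viro's patchworking \cite{Viro}, although no result of that theory is used.

\begin{thebibliography}{99}

\bibitem{BS} B.~Bhatt and A.~K. Singh, \emph{The $F$-pure threshold of a Calabi--Yau hypersurface}, Math. Ann. \textbf{362} (2015), 551--567.

\bibitem{Bouw} I.~I. Bouw, \emph{The $p$-rank of ramified covers of curves}, Compositio Math. \textbf{126} (2001), 295--322.

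\bibitem{CLS} D.~A. Cox, J.~B. Little, and H.~K. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics, vol.~124, Amer. Math. Soc., 2011.

\bibitem{Eisenbud} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics, vol.~150, Springer, 1995.

\bibitem{Hara} N.~Hara, \emph{F-pure thresholds and F-jumping exponents in dimension two}, with an appendix by P.~Monsky, Math. Res. Lett. \textbf{13} (2006), 747--760.

\bibitem{HNWZ} D.~J. Hern\'andez, L.~N\'u\~nez-Betancourt, E.~E. Witt, and W.~Zhang, \emph{$F$-pure thresholds of homogeneous polynomials}, Michigan Math. J. \textbf{65} (2016), 57--87.

\bibitem{HT} D.~J. Hern\'andez and P.~Teixeira, \emph{$F$-threshold functions: syzygy gap fractals and the two-variable homogeneous case}, J. Symbolic Comput. \textbf{80} (2017), 451--483.

\bibitem{Igusa} J.~Igusa, \emph{Class number of a definite quaternion with prime discriminant}, Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 312--314.

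\bibitem{KKPSSVW} Z.~Kadyrsizova, J.~Kenkel, J.~Page, J.~Singh, K.~E. Smith, A.~Vraciu, and E.~E. Witt, \emph{Lower bounds on the $F$-pure threshold and extremal singularities}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022), 977--1005.

\bibitem{Khinchin} A.~Ya. Khinchin, \emph{Continued fractions}, University of Chicago Press, 1964.

\bibitem{Monsky} P.~Monsky, \emph{Mason's theorem and syzygy gaps}, J. Algebra \textbf{303} (2006), 373--381.

\bibitem{MTW} M.~Musta\c{t}\u{a}, S.~Takagi, and K.-i. Watanabe, \emph{F-thresholds and Bernstein--Sato polynomials}, European Congress of Mathematics, Eur. Math. Soc., 2005, 341--364.

\bibitem{SV} K.~E. Smith and A.~Vraciu, \emph{Values of the $F$-pure threshold for homogeneous polynomials}, J. Lond. Math. Soc. (2) \textbf{108} (2023), 1004--1035.

\bibitem{TW} S.~Takagi and K.-i. Watanabe, \emph{On F-pure thresholds}, J. Algebra \textbf{282} (2004), 278--297.

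\bibitem{Teixeira} P.~Teixeira, \emph{Syzygy gap fractals---I. Some structural results and an upper bound}, J. Algebra \textbf{350} (2012), 132--162.

\bibitem{Viro} O.~Ya. Viro, \emph{Gluing of plane real algebraic curves and constructions of curves of degrees $6$ and $7$}, Topology (Leningrad, 1982), Lecture Notes in Math., vol.~1060, Springer, 1984, 187--200.

\bibitem{YK} A.~C. Yao and D.~E. Knuth, \emph{Analysis of the subtractive algorithm for greatest common divisors}, Proc. Nat. Acad. Sci. U.S.A. \textbf{72} (1975), 4720--4722.

\end{thebibliography}

\end{document}
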